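\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\NPT}{\mathrm{NPT}}

\begin{document}
\title{\bf A Short Proof of the Maulik--Pandharipande Conjecture on the Quintic Threefold in Genus 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that the degeneration equations of Maulik and Pandharipande determine the Gromov--Witten invariants $N_{g,d}$ of the quintic threefold in genus 2 and 3. One explicit descendant insertion gives, whenever $5d>2g-2$, an equation whose only unknown of top order is $N_{g,d}$, with coefficient $(-1)^g$.
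\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth quintic threefold $Q\subset\PP^4$, with hyperplane class $H$ and normal bundle $L=\mathcal O_Q(5)$. The bundle $Y=\PP(L\oplus\mathcal O_Q)$ has two sections $D_0$ and $D_\infty$, with normal bundles $L^{-1}$ and $L$. Deformation to the normal cone of $Q$ degenerates $\PP^4$ to the union of $\PP^4$ and $Y$, glued along $Q=D_0$.

Gathmann \cite{Ga} used this degeneration to compute the Gromov--Witten invariants $N_{g,d}$ of $Q$ for $g\le1$. Maulik and Pandharipande \cite{MP} then found an algorithm which expresses the invariants of $(Y,D_0)$ through those of $Q$ in every genus. It turns the degeneration formula into a system of equations, whose unknowns are the $N_{g,d}$ and the relative invariants of $(\PP^4,Q)$.

\begin{conjecture}[\cite{MP}, Conjecture 1]\label{conj}
This system determines all of its unknowns.
\end{conjecture}

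Maulik and Pandharipande announced the genus 2 case without giving the argument. The aim of this paper is a short proof of the following theorem.

\begin{theorem}[Wu \cite{Wu}]\label{main}
Conjecture \ref{conj} holds in genus $2$ and in genus $3$.
\end{theorem}

We argue by induction on $(g,d)$. Write $(g',d')\le(g,d)$ if $g'\le g$ and $d'\le d$. Following \cite{Wu}, we regard the invariants of $\PP^4$ and the degree zero invariants of $Q$ as known constants (see \cite{GP,FP}), and we write $\NPT$ (non-principal terms) for any polynomial with known coefficients in the $N_{g',d'}$ with $(g',d')<(g,d)$.

The difficulty is to find a combination of the equations from which the relative invariants of genus $g$ and degree $d$ disappear while $N_{g,d}$ does not. We write one down directly.

\begin{definition}\label{defT}
Let $[\ \cdot\ ]_+$ delete the negative powers of $\psi$, and put
\[
G(D,\psi)=\sum_{k\ge0}\frac{x^k}{k!\,(2\psi)^k}\prod_{j=0}^{2k-1}(D+j\psi),
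\qquad
T=\big[\psi(1-G)\big]_+\ \in\ x\,\QQ[D,\psi][[x]].
\]
\end{definition}

We use $T$ as a descendant insertion, with $\psi$ the cotangent line class, $D=5H$ on $\PP^4$, and $D=[D_\infty]$ on $Y$.

\begin{theorem}\label{key}
Let $g\ge0$ and $d>0$ satisfy $5d>2g-2$, and put $n=5d+1-g$. The system of Conjecture \ref{conj} implies
\begin{equation}\label{keyeq}
[x^n]\sum_{r\ge0}\frac1{r!}\big\langle\underbrace{T,\dots,T}_{r}\big\rangle^{\PP^4}_{g,d}=(-1)^gN_{g,d}+\NPT .
\end{equation}
\end{theorem}

For $g\le3$ the inequality holds in every positive degree, and Theorem \ref{main} follows.

The idea is as follows. In the localization formula for $(Y,D_0)$, inserting $T$ multiplies the factor of a $\nu$-fold cover of a fiber by a Hermite polynomial in $x$ of degree at most $\nu/2$. Every unwanted term of top order is attached to covers of total degree $5d$. It therefore has degree at most $5d/2<n$ in $x$, and never has to be computed. What remains is one integral on $Q$, which the string, divisor and dilaton equations evaluate.

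\begin{remark}
The products $\prod_j(D+j\psi)$ are Gathmann's tangency insertions \cite{Ga}. The plan of eliminating the relative invariants, and the sorting of terms into principal and non-principal ones, come from \cite{Ga,MP,Wu}. Wu carries out the elimination separately in each genus, by solving a triangular system of fiber invariants. He then evaluates one-, two- and three-point invariants of $(Y,D_0)$, using virtual push-forward theorems for relative and rubber maps and auxiliary localization relations. Definition \ref{defT} makes these steps unnecessary. No result of \cite{Wu} is used below.
\end{remark}

Section \ref{prelim} recalls the two ingredients of the system. Section \ref{proof} proves Theorems \ref{key} and \ref{main}. Section \ref{further} discusses higher genus and the origin of $G$. Appendix A recalls the localization formula, and Appendix B contains a short computation with power series.

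The $N_{g,d}$ can also be reached by other methods, such as \cite{CLLL,GJR}. The closest is that of Fan and Lee \cite{FL}, who obtain a recursion in the same range $5d>2g-2$ by localization on a blow-up of $\PP^4\times\PP^1$. Their relations involve twisted invariants of $\PP^4$, and are different from the equations in Conjecture \ref{conj}.

\section{Preliminaries}\label{prelim}

\subsection{Absolute Gromov--Witten invariants}

An \emph{insertion} on a smooth projective variety $V$ is a polynomial $a=\sum_k\gamma_k\psi^k$ with $\gamma_k\in H^*(V,\QQ)$. At the $i$th marked point it stands for the class $\sum_k\mathrm{ev}_i^*(\gamma_k)\psi_i^k$. The integral of the product of $r$ such classes over $[\M_{g,r}(V,\beta)]^{vir}$ is written $\langle a_1,\dots,a_r\rangle^V_{g,\beta}$. If $a$ is a formal series of insertions without constant term, we abbreviate
\[
\langle e^a\rangle=\sum_{r\ge0}\frac1{r!}\langle\underbrace{a,\dots,a}_r\rangle .
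\]
The virtual dimension of $\M_{g,r}(Q,d)$ is $r$, and $N_{g,d}=\langle\ \rangle^Q_{g,d}$. For $d>0$, the string, divisor and dilaton equations reduce every invariant of $Q$ of genus $g$ and degree $d$ to a multiple of $N_{g,d}$.

Let $L_{g,r,d}=R\pi_*\mathrm{ev}^*L$, where $\pi$ is the universal curve over $\M_{g,r}(Q,d)$. A \emph{twisted} invariant of $Q$ is one whose integrand may also contain Chern classes of $L_{g,r,d}$.

\subsection{Relative Gromov--Witten invariants}

Let $F$ be the class of a fiber of $Y$, and $\alpha_\infty$ the class of a line in $D_\infty\cong Q$. A curve class $\beta=d\alpha_\infty+mF$ satisfies
\begin{equation}\label{classes}
\beta\cdot H=d,\qquad \beta\cdot D_0=m,\qquad \beta\cdot D_\infty=5d+m .
\end{equation}
The \emph{order} of a connected curve mapping to $\PP^4$, $Q$ or $Y$ is the pair formed by its genus and its $H$-degree.

Connected invariants of $(\PP^4,Q)$ and of $(Y,D_0)$ are written
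\[
\langle a_1,\dots,a_r\,|\,\eta\rangle^{\PP^4,Q}_{g,d}
\qquad\text{and}\qquad
\langle\eta\,|\,a_1,\dots,a_r\rangle_{g,\beta}.
\]
Here $\eta$ lists a contact order and a class in $H^*(Q,\QQ)$ for each relative marked point. A \emph{rubber} invariant is an integral over a space of maps to the non-rigid target $(Y,D_0\cup D_\infty)$. Its integrand may contain the cotangent classes of the target. Its domain may be disconnected, with a specified genus and class for each component \cite{MP}.

\subsection{Degeneration formula}

In the blow-up of $\PP^4\times\CC$ along $Q\times0$, let $D$ be the class of the strict transform of $Q\times\CC$. It restricts to $5H$ on a general fiber. On the special fiber it restricts to $0$ on $\PP^4$ and to $[D_\infty]$ on $Y$. Since $T$ is divisible by $D$, every insertion of $T$ goes to $Y$, and the degeneration formula \cite{Li} reads
\begin{equation}\label{deg}
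\langle e^T\rangle^{\PP^4}_{g,d}
=\sum_\Gamma c_\Gamma\prod_{v\in V_1}\langle\ |\,\eta_v\rangle^{\PP^4,Q}_{g_v,d_v}
\prod_{v\in V_2}\langle\eta_v\,|\,e^T\rangle_{g_v,\beta_v}.
\end{equation}
The sum is over connected bipartite graphs $\Gamma$ with vertex set $V_1\sqcup V_2$. An edge carries a positive contact order and a pair of dual basis elements of $H^*(Q,\QQ)$, one for each end. The contact orders at $v$ add up to $5d_v$ if $v\in V_1$, and to $\beta_v\cdot D_0$ if $v\in V_2$. The rational number $c_\Gamma$ equals $1$ when $\Gamma$ has no edge. The orders $(g_v,d_v)$ of the vertices satisfy
\begin{equation}\label{orders}
\sum_vg_v+b_1(\Gamma)=g,\qquad\sum_vd_v=d .
\end{equation}

A vertex of order $(g,d)$ is called \emph{principal}. By \eqref{orders}, a graph with a principal vertex is a tree whose other vertices have order $(0,0)$. In any other graph, all vertices have order $<(g,d)$.

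\subsection{Maulik--Pandharipande's algorithm}

The algorithm first applies relative localization to an invariant of $(Y,D_0)$; as in \cite{Wu}, we are free to choose the equivariant lifts of the insertions. It then evaluates the resulting twisted invariants by Grothendieck--Riemann--Roch \cite{FP,CG}, and the resulting rubber invariants by a recursion. We need only the shape of its output.

\begin{theorem}[\cite{MP}, Theorems 1 and 2 and their proofs]\label{MP}
\leavevmode
\begin{itemize}
\item[(i)] The algorithm expresses the invariants of $(Y,D_0)$, the twisted invariants of $Q$ and the rubber invariants as polynomials in the $N_{g',d'}$.
\item[(ii)] The degeneration equations then express the invariants of $(\PP^4,Q)$ as polynomials in the $N_{g',d'}$ and the invariants of $\PP^4$.
\end{itemize}
In both cases $N_{g',d'}$ occurs only if some connected component of the domain has order $\ge(g',d')$.
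\end{theorem}

The last sentence is read off from the recursions of \cite{MP}. Their steps change markings and fiber degrees, or replace a domain by the pieces of a nodal degeneration of it. No piece has larger genus or $H$-degree than the component it comes from. Note that Theorem \ref{MP} takes the $N_{g,d}$ as input, and says nothing about solving for them.

\section{Proof of main theorem}\label{proof}

Throughout this section $d>0$ and $n=5d+1-g$. We use the hypothesis of Theorem \ref{key} in two equivalent forms:
\begin{equation}\label{range}
5d>2g-2\iff n>\frac{5d}2\iff n\ge g .
\end{equation}
Part I deduces Theorems \ref{key} and \ref{main} from two properties of the insertion $T$ on $Y$. Part II proves those properties.

\subsection{Part I}

\begin{theorem}\label{typeI}
\leavevmode
\begin{itemize}
\item[(a)] For $\mu>0$ and $\delta\in H^*(Q,\QQ)$, the series $\langle(\mu,\delta)\,|\,e^T\rangle_{0,\mu F}$ is a polynomial in $x$ of degree at most $\mu/2$.
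\item[(b)] If $5d>2g-2$, then $[x^n]\langle\emptyset\,|\,e^T\rangle_{g,d\alpha_\infty}=(-1)^gN_{g,d}+\NPT$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{key}]
Take the coefficient of $x^n$ in \eqref{deg}. There are three kinds of graphs.

(A) \emph{There is a principal vertex in $V_1$.} Another vertex of $V_1$ would have degree $0$ and hence no edge, so there is none. As $\Gamma$ is a tree, each vertex of $V_2$ has order $(0,0)$ and a single edge. Its factor is therefore $\langle(\mu_i,\delta_i)\,|\,e^T\rangle_{0,\mu_iF}$, where $\sum_i\mu_i=5d$. By Theorem \ref{typeI}(a), the product of these factors has degree at most $5d/2<n$ in $x$. The graph contributes $0$.

(B) \emph{There is a principal vertex in $V_2$.} For the same reason $V_1$ is empty. So $\Gamma$ is a single vertex without edges, and its class is $d\alpha_\infty$ by \eqref{classes}. By Theorem \ref{typeI}(b), it contributes $(-1)^gN_{g,d}+\NPT$.

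(C) \emph{There is no principal vertex.} The contribution is $\NPT$ by Theorem \ref{MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $g\le3$ and $d>0$, then $5d\ge5>2g-2$. So \eqref{keyeq} determines every $N_{g,d}$ with $g\le3$ and $d>0$, by induction on $(g,d)$. The relative invariants of $(\PP^4,Q)$ of genus at most $3$ are then determined by Theorem \ref{MP}(ii).
\end{proof}

\subsection{Part II}

Put $f=\psi\log G$, so that $T=[\psi(1-e^{f/\psi})]_+$. By Lemma \ref{series} in Appendix B, $f$ has no pole at $\psi=0$. Insertions of this form are easy to sum.

\begin{lemma}\label{string}
Let $R$ be a commutative $\QQ$-algebra, let $\varphi\in xR[\psi][[x]]$, and put $a=[\psi(1-e^{\varphi/\psi})]_+$.
\begin{itemize}
\item[(a)] In $R[w^{\pm1}][[x]]$ we have
\[
J:=w+a(-w)+\sum_{k\ge2}\frac1{k!}\int_{\M_{0,k+1}}\frac{a(\psi_1)\cdots a(\psi_k)}{w-\psi_0}
\;=\;w\,e^{-\varphi(-w)/w}.
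\]
\item[(b)] Let $R=\QQ[H]$ and write $\varphi=\varphi_0+\varphi_1H+\varphi_2\psi+\cdots$, where $\varphi_i\in\QQ[[x]]$ and the omitted terms have degree at least $2$ in $H,\psi$. Then
\[
\langle e^a\rangle^Q_{g,d}=N_{g,d}\exp\big(-d\,\varphi_1-(2g-2)\varphi_2\big).
\]
\end{itemize}
\end{lemma}

The substitution $\varphi\mapsto a$ is the familiar passage between $\kappa$ classes and descendants \cite{KMZ}, and (a) is a form of Givental's description of the genus zero theory of a point \cite{Gi}. We give a direct proof.

\begin{proof}
Replace $\varphi$ by $\varphi+s$, where $s$ is a new formal variable. Then
\[
\partial_sa=-\big[e^{(\varphi+s)/\psi}\big]_+=-1+\frac{a(\psi)-a(0)}{\psi}.
\]
So the string equation says exactly that $\partial_s\langle e^a\rangle^Q_{g,d}=0$.

Let $\Sigma$ be the sum over $k\ge2$ in $J$. The same cancellation occurs in $\partial_s\Sigma$, with two terms left over. The insertion $-1$ on $\M_{0,3}$ gives $-a(0)/w$, and the string equation acting on $1/(w-\psi_0)$ gives $-\Sigma/w$. Hence
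\[
\partial_sJ=-1+\frac{a(0)-a(-w)}w-\frac{a(0)}w-\frac\Sigma w=-\frac Jw .
\]
Thus adding $s$ to $\varphi$ multiplies both sides of (a) by $e^{-s/w}$ and leaves both sides of (b) unchanged. Taking $s=-\varphi(0)$ in (a) and $s=-\varphi_0$ in (b), we may assume that $\varphi(0)=0$, respectively $\varphi_0=0$.

(a) Now $a=\psi(1-e^{\varphi/\psi})$ is divisible by $\psi$. Since $\dim\M_{0,k+1}<k$, all the integrals vanish, and $J=w+a(-w)=we^{-\varphi(-w)/w}$.

(b) Now $a$ has no term of degree $0$ in $H,\psi$, and its part of degree $1$ is $bH+c\psi$, with $b=-e^{\varphi_2}\varphi_1$ and $c=1-e^{\varphi_2}$. Only this part contributes, because the virtual dimension equals the number of marked points. The dilaton and divisor equations give
\[
\langle e^a\rangle^Q_{g,d}=N_{g,d}\sum_{i\ge0}\frac{(bd)^i}{i!}(1-c)^{2-2g-i}
=N_{g,d}\,(1-c)^{2-2g}\,e^{bd/(1-c)},
\]
which is the stated formula.
\end{proof}

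We now localize, using the facts (L1)--(L4) recalled in Appendix A. A \emph{leaf} of a localization graph is a vertex over $D_\infty$ of order $(0,0)$ with exactly one edge. A \emph{star} is a graph with one vertex over $D_0$, all of whose other vertices are leaves.

\begin{lemma}\label{stars}
The total contribution of the stars to the equivariant series $\langle\eta\,|\,e^T\rangle_{g,\beta}$ is a polynomial in $x$ of degree at most $\frac12\,\beta\cdot D_\infty$.
\end{lemma}

\begin{proof}
Since $T$ is divisible by $D$ and $D|_{D_0}=0$, all absolute marked points must lie on leaves. Fix a star without absolute marked points, and sum over all $r$ and all ways of placing $r$ points on its leaves, with weight $1/r!$. This sum factors over the leaves.

Consider a leaf whose edge has degree $\nu$, and put $h=D|_{D_\infty}$ and $w=h/\nu$. By (L4), its factor $w/h$ is replaced by $J/h$, where $J$ is formed from $a=T(h,\psi)$. By Lemma \ref{string}(a), the factor is thus multiplied by
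\[
\frac Jw=e^{-f(h,-w)/w}=G(\nu w,-w)
=\sum_{k\ge0}\frac{\nu(\nu-1)\cdots(\nu-2k+1)}{k!}\Big(-\frac{wx}2\Big)^k .
\]
The terms with $2k>\nu$ vanish. Nothing else in the contribution depends on $x$, and by (L1) the edge degrees of a star add up to $\beta\cdot D_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
(a) By \eqref{orders}, every localization graph is a tree whose vertices have order $(0,0)$. By (L1), a vertex over $D_0$ has an edge only if it carries the relative marked point. So there is just one vertex over $D_0$, and the graph is a star. Apply Lemma \ref{stars} and take the non-equivariant limit.

(b) The coefficient of $x^k$ in $T$ is homogeneous of degree $k+1$. Hence the coefficient of $x^n$ in a product of $r$ insertions of $T$ has degree $n+r$, which is the virtual dimension. Its integral does not depend on the equivariant parameter $t$, and we set $t=1$. As there is no relative marked point, (L1) shows that every vertex over $D_0$ has positive degree. Again there are three kinds of graphs.

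(I) \emph{There is no principal vertex.} The contribution is $\NPT$, by (L2) and Theorem \ref{MP}(i).

(II) \emph{There is a principal vertex over $D_0$.} It is then the only vertex over $D_0$, and the graph is a tree whose other vertices have order $(0,0)$. So these graphs are exactly the stars. By Lemma \ref{stars} and \eqref{range}, they contribute $0$ to the coefficient of $x^n$.

(III) \emph{There is a principal vertex over $D_\infty$.} Then there is no vertex over $D_0$, and the graph is the one in (L3). The class $L_{g,r,d}$ is pulled back from $\M_{g,0}(Q,d)$, and $[\M_{g,r}(Q,d)]^{vir}$ is the flat pull-back of the zero-cycle $[\M_{g,0}(Q,d)]^{vir}$. So the Chern classes of $L_{g,r,d}$ of positive degree annihilate the virtual class, and the Euler class in (L3) may be replaced by $t^n=1$. The graph therefore contributes $[x^n]\langle e^{T(1+5H,\psi)}\rangle^Q_{g,d}$.

Apply Lemma \ref{string}(b) with $\varphi=f(1+5H,\psi)$. In the variable $z$ defined by $x=z(1-z)$, Lemma \ref{series} gives
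\[
\varphi_1=-5\log(1-z),\qquad \varphi_2=\frac12\log\frac{1-z}{1-2z}.
\]
Hence $\langle e^{T(1+5H,\psi)}\rangle^Q_{g,d}=N_{g,d}\,(1-z)^n(1-2z)^{g-1}$. Since $dx=(1-2z)\,dz$,
\[
[x^n]\,(1-z)^n(1-2z)^{g-1}
=\operatorname*{Res}_{z=0}\frac{(1-z)^n(1-2z)^{g}\,dz}{z^{n+1}(1-z)^{n+1}}
=[z^n]\frac{(1-2z)^g}{1-z}.
\]
As $n\ge g$, this is the sum of all the coefficients of $(1-2z)^g$, namely $(-1)^g$.
\end{proof}

\section{Further discussion}\label{further}

Theorem \ref{key} holds in every genus. So the system of Conjecture \ref{conj} determines all $N_{g,d}$ from those with $0<5d\le2g-2$. Wu drew this conclusion from a conjecture stated in \cite[Section 4]{Wu}, and it is now unconditional. His conjecture asks for an identity like Theorem \ref{typeI}(b) with no non-principal terms; we neither need nor prove their vanishing. For $g\ge4$ our argument says nothing about the degrees $0<5d\le2g-2$.

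The case $(g,d)=(3,1)$ gives an independent check. We have
$T=-\frac x2P_1-\frac{x^2}8P_2-\frac{x^3}{48}P_3-\cdots$, where
\begin{gather*}
P_1=D^2+D\psi,\qquad P_2=6D^3+11D^2\psi+6D\psi^2,\\
P_3=85D^4+225D^3\psi+274D^2\psi^2+120D\psi^3 .
\end{gather*}
Multiplied by $-48$, equation \eqref{keyeq} becomes
\[
\langle P_1,P_1,P_1\rangle^{\PP^4}_{3,1}-3\langle P_1,P_2\rangle^{\PP^4}_{3,1}+\langle P_3\rangle^{\PP^4}_{3,1}=48N_{3,1}+\NPT .
\]
The left side is the combination which Wu finds in this degree, and $48$ is the value at $d=1$ of his coefficient $24(5d-3)(5d-4)$.

The following picture lies behind $G$, although the proof does not use it. Up to normalization, the left side of \eqref{keyeq} formally imposes $n$ simple tangencies to $Q$. When $2n>5d$, a smooth curve of degree $d$ can satisfy these conditions only by lying in $Q$. That such multisingularity classes are the coefficients of an exponential is a principle due to Kazarian (see \cite{KL}); related formulas for families of smooth curves are in \cite{Ra}. Accordingly, our last coefficient is $(-2)^{-n}$ times the de Jonqui\`eres number \cite[Chapter VIII]{ACGH} for divisors with $n$ double points in an $n$-dimensional linear series of degree $5d$ on a curve of genus $g$.

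\section{Appendix A}

We recall what is needed from the relative virtual localization formula \cite[Section 3]{GV}, \cite{GP} for $(Y,D_0)$. Let $\CC^*$ scale the fibers of $Y$, with equivariant parameter $t$. We lift $D$ to the equivariant class of $D_\infty$, so that
\[
D|_{D_0}=0,\qquad D|_{D_\infty}=h:=t+5H .
\]
An equivariant invariant $\langle\eta\,|\,a,\dots,a\rangle_{g,\beta}$ of order $(g,d)$, with $r$ insertions $a=a(D,\psi)$, is a sum over connected bipartite graphs, each weighted by the inverse of its number of automorphisms.

A vertex over $D_\infty$ is a connected component of the preimage of $D_\infty$, so it is a stable map to $Q$ or a point. A vertex over $D_0$ is a connected component of the part of the curve which maps to the rubber, or a relative marked point if the target is not expanded. An edge $e$ is a cover of a fiber, of degree $\nu_e>0$, totally ramified over $D_0$ and $D_\infty$. The marked points are distributed among the vertices. The orders of the vertices satisfy \eqref{orders}, and principal vertices are defined as before.

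\begin{itemize}
\item[(L1)] Let $v$ be a vertex over $D_0$, and let $m_v$ be the sum of the contact orders of the relative marked points on it. By \eqref{classes}, the degrees of the edges at $v$ add up to $5d_v+m_v$.

\item[(L2)] After the K\"unneth decomposition of the diagonals, the contribution of a graph is a linear combination, with known coefficients in $\QQ[t^{\pm1}]$, of products of the following factors: a twisted invariant of $Q$ for each stable vertex over $D_\infty$, and at most one rubber invariant, whose domain has the vertices over $D_0$ as its connected components.

\item[(L3)] For $\beta=d\alpha_\infty$, the graph with one vertex over $D_\infty$ and no edge contributes
\[
\int_{[\M_{g,r}(Q,d)]^{vir}}\frac{\prod_{i=1}^ra(\mathrm{ev}_i^*h,\psi_i)}{e_{\CC^*}(L_{g,r,d})}.
\]

\item[(L4)] Consider a vertex over $D_\infty$ of order $(0,0)$, with $k$ marked points and a single edge of degree $\nu$. Put $w=h/\nu$. The factor of this vertex, including its insertions, is $1/h$ times
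\[
w\quad(k=0),\qquad a(h,-w)\quad(k=1),\qquad
\int_{\M_{0,k+1}}\frac{\prod_{i=1}^ka(h,\psi_i)}{w-\psi_0}\quad(k\ge2).
\]
Here $h$ is pulled back by the evaluation map to $Q$ of the edge. The other factors of the contribution do not depend on $k$.
\end{itemize}

\section{Appendix B}

\begin{lemma}\label{series}
The series $f=\psi\log G$ lies in $x\,\QQ[D,\psi][[x]]$. If $z\in x\QQ[[x]]$ is defined by $x=z(1-z)$, then
\[
\partial_Df(1,0)=-\log(1-z),\qquad
\partial_\psi f(1,0)=\frac12\log\frac{1-z}{1-2z}.
\]
\end{lemma}

\begin{proof}
The coefficients $G_k$ of $G$ satisfy
\[
2\psi(k+1)G_{k+1}=(D+2k\psi+\psi)(D+2k\psi)G_k .
\]
With $\theta=x\partial_x$ and $\nabla=D+2\psi\theta$, this says $(\nabla-D)G=x(\nabla+\psi)\nabla G$. We have $\nabla G=uG$, where $u=D+2\theta f$. Dividing by $G$ gives
\begin{equation}\label{riccati}
u=D+x\,(u^2+\psi u+2\psi\,\theta u).
\end{equation}
By induction on the power of $x$, the coefficients of $u$ are polynomials in $D$ and $\psi$. So are those of $f$.

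At $(D,\psi)=(1,0)$, equation \eqref{riccati} becomes $u=1+xu^2$. Thus $u=1/(1-z)$ and $xu=z$. Also $\theta=\frac{z(1-z)}{1-2z}\partial_z$, so $x\,\theta u=z^2/(1-2z)$. Differentiating \eqref{riccati} at $(1,0)$, we find
\[
\partial_Du=\frac1{1-2z},\qquad
\partial_\psi u=\frac{xu+2x\,\theta u}{1-2z}=\frac z{(1-2z)^2}.
\]
Therefore
\[
\theta\,\partial_Df=\frac z{1-2z}=-\theta\log(1-z),\qquad
2\theta\,\partial_\psi f=\frac z{(1-2z)^2}=\theta\log\frac{1-z}{1-2z}.
\]
The series $\partial_Df$, $\partial_\psi f$ and the two logarithms all vanish at $x=0$, so the lemma follows.
\end{proof}

\end{document}
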